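# Quasianalyticity is the exact threshold for convergence to equilibrium in the bulk–surface Allen–Cahn system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Wu proved that solutions of the Robin-coupled bulk–surface Allen–Cahn system converge to a single equilibrium when the nonlinearities are real analytic. We show that their theorem holds for a Denjoy–Carleman class of nonlinearities if and only if the class is quasianalytic. The convergence theorem holds in every dimension, needs no upper growth bounds on the potentials, and gives a polynomial rate in every $C^k$ norm. In every non-quasianalytic class we construct a bounded nonconvergent solution on the unit ball of $\mathbb R^3$. The construction also gives bounded nonconvergent solutions of the scalar equation $u_t=\Delta u-f(u)$, with $f$ smooth and independent of $x$, under Dirichlet or Neumann conditions.

## 1. Introduction

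Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$, and let $K>0$. We study

$$
\begin{cases}
\partial_tu-\Delta u+f(u)=0&\text{in }\Omega,\\
K\partial_\nu u+u=h(\phi)&\text{on }\Gamma,\\
\partial_t\phi-\Delta_\Gamma\phi+f_\Gamma(\phi)+h'(\phi)\partial_\nu u=0&\text{on }\Gamma.
\end{cases}\tag{1.1}
$$

This system was introduced in [CFL]. Write $U=(u,\phi)$, $F'=f$ and $F_\Gamma'=f_\Gamma$. Then (1.1) is the gradient flow in $H=L^2(\Omega)\times L^2(\Gamma)$ of

$$
E(U)=\int_\Omega\Big(\tfrac12|\nabla u|^2+F(u)\Big)+\int_\Gamma\Big(\tfrac12|\nabla_\Gamma\phi|^2+F_\Gamma(\phi)+\tfrac1{2K}|u-h(\phi)|^2\Big).
$$

Put $\mathcal X=C(\overline\Omega)\times C(\Gamma)$. By a *solution* we mean one that is continuous in time with values in $\mathcal X$ and smooth for $t>0$.

### Known results

Lam and Wu [LW] work under the following conditions.

**(LW)** The dimension is $d=3$. The functions $h',h''$ are bounded, and $h''',f_\Gamma''$ grow at most polynomially. Moreover $|f''(s)|\le C(1+|s|^p)$ with $p<3$, $\ f',f'_\Gamma\ge-C$, and $F(s),F_\Gamma(s)\ge c|s|-C$ with $c>0$.

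They prove that if $f,f_\Gamma,h$ are also **real analytic**, then every solution with compatible $H^2$ data converges in $H^2$ to an equilibrium. The rate is $(1+t)^{-\theta/(1-2\theta)}$ for some $\theta\in(0,\frac12)$. Their proof uses Simon's method [S]. Later convergence theorems for bulk–surface Cahn–Hilliard systems [LvW, KPSY] also assume analyticity, as do the refined asymptotics on closed manifolds in [CH].

Without analyticity, convergence for semilinear heat equations is known under additional information on the solution or its limit points. Examples are a kernel of dimension at most one [HR], conditions on the critical manifold [C], and positivity on a ball [HP].

In the other direction, Poláčik–Rybakowski [PR] and Poláčik–Simondon [PS] constructed bounded nonconvergent solutions of $u_t=\Delta u+f(x,u)$. Their nonlinearities depend explicitly on $x$, so they give no counterexample for (1.1). To my knowledge, the existence of such a solution on a bounded domain with $f=f(u)$ has remained open; compare the survey [P].

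### New results

A *weight sequence* is a positive sequence $M=(M_k)_{k\ge0}$ with

$$
M_0=M_1=1,\qquad M_k^2\le M_{k-1}M_{k+1},\qquad \sup_{k\ge1}(M_{k+1}/M_k)^{1/k}<\infty .
$$

The Denjoy–Carleman class $C^M$ consists of the smooth functions that locally satisfy $\|D^kf\|\le C\rho^kk!\,M_k$ for all $k$, with some constants $C,\rho$. It is an algebra, is closed under differentiation, and contains the analytic functions. It is *quasianalytic* if

$$
\sum_k\frac{M_k}{(k+1)M_{k+1}}=\infty .
$$

By the Denjoy–Carleman theorem, it otherwise contains a nonzero function of compact support; see [R, Ch. 19] and [BM, §2].

The sequence $M_k=1$ gives the analytic class. The sequence $M_k=(\log(k+e))^k$ gives a strictly larger quasianalytic class. The Gevrey classes, $M_k=k!^s$ with $s>0$, are not quasianalytic.

**Theorem 1.** *Let $d\ge2$, let $C^M$ be quasianalytic, and let $f,f_\Gamma,h\in C^M(\mathbb R)$.*

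*(a) For every bounded global solution $U$ of (1.1) there are a smooth equilibrium $U_*$ and $\theta\in(0,\frac12)$ such that, for all $k$,*

$$
\|U(t)-U_*\|_{C^k}+\|\partial_tU(t)\|_{C^k}\le C_k\,t^{-\theta/(1-2\theta)}\qquad(t\ge1).
$$

*(b) Suppose that $h'$ is bounded, that $F(s),F_\Gamma(s)\ge c|s|-C$ with $c>0$, and that $sf(s),\,sf_\Gamma(s)\ge-C(1+s^2)$. Then every initial datum in $\mathcal X$ gives a unique global solution. This solution is bounded, so (a) applies.*

The conditions in (b) follow from (LW). Thus Theorem 1 contains the convergence theorem of [LW].

**Theorem 2.** *Let $C^M$ be non-quasianalytic. Let $\Omega$ be the unit ball of $\mathbb R^3$, let $K>0$, and let $h(s)=s$. There are $f,f_\Gamma\in C^M(\mathbb R)$ satisfying (LW) for which (1.1) has a bounded solution, smooth for $t\ge0$, that does not converge. Its $\omega$-limit set contains two equilibria that are not related by any orthogonal transformation. Either one of $f,f_\Gamma$ can be required to be linear.*

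**Corollary.** *The convergence theorem of [LW] remains true with "analytic" replaced by "of class $C^M$" if and only if $C^M$ is quasianalytic.*

**Theorem 3.** *Let $C^M$ be non-quasianalytic. Consider $u_t=\Delta u-f(u)$ on the unit ball of $\mathbb R^3$, with either the homogeneous Dirichlet or the homogeneous Neumann condition. There is a globally Lipschitz $f\in C^M(\mathbb R)$ for which this problem has a bounded solution whose $\omega$-limit set contains two equilibria not related by any orthogonal transformation.*

Theorem 1 is proved in Section 2. We carry out Simon's reduction in the class $C^M$ and apply the Łojasiewicz inequality of Bierstone and Milman.

The construction for Theorems 2 and 3 occupies Sections 3–6. As in [PR, PS], we work on a center manifold. Since only a function of one variable is available, we cannot prescribe the reduced vector field. Instead we start from a linear equation with a three-dimensional space of equilibria and perturb the nonlinearity near the maximum and minimum values of the solution. These two values are held almost fixed. A force acting near the maximum then moves the remaining coordinate in one direction, and a force acting near the minimum moves it in the other. We alternate between the two infinitely often.

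## 2. Proof of Theorem 1

### 2.1 Regularity and boundedness

Write the surface equation as

$$
\partial_t\phi-\Delta_\Gamma\phi=-f_\Gamma(\phi)-K^{-1}h'(\phi)(h(\phi)-u).\tag{2.1}
$$

For a bounded weak solution, linear parabolic $L^p$ estimates, interior in time, bound $\phi$ in $W^{2,1}_p$ for every $p<\infty$. The estimates for the Robin problem then bound $u$ in $W^{2,1}_p$. Applying Schauder estimates alternately to the two equations shows that the solution is smooth for $t>0$. In particular, the strong solutions of [LW] are solutions in our sense. For a bounded global solution we obtain

$$
\sup_{t\ge1}\|U(t)\|_{C^k}<\infty\quad\text{for all }k.\tag{2.2}
$$

*Proof of (b).* Consider the two decoupled linear heat equations, with the Robin condition in the bulk. Suppose the initial data vanish and the sources and the Robin datum are bounded by $1$. Then the solution is bounded on $[0,\tau]$ by a number $\varrho(\tau)$ that tends to $0$ with $\tau$. Indeed, in the bulk one can use the supersolution $\psi+C_\psi t$, where $\psi\ge0$ is smooth, arbitrarily small, and satisfies $K\partial_\nu\psi\ge1$. The contraction principle therefore gives a unique maximal solution of (1.1), which continues as long as it stays bounded.

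Fix $t_0>0$ in its interval of existence. Since $E$ decreases, $U(t)$ is bounded in $L^1(\Omega)\times L^1(\Gamma)$ for $t\ge t_0$.

Let $m(t)=\sup_{[t_0,t]}\|U\|_\infty$. On $[t_0,t]$ we have $|h(\phi)|\le C(1+m(t))$. The same upper bound holds for $-f(u)$ where $u\ge0$, and for the right side of (2.1) where $\phi\ge0$. The corresponding lower bounds hold where these components are negative. Let $S(\tau)$ be the decoupled heat semigroup. Comparison with a nonnegative supersolution gives, componentwise,

$$
|U(t)|\le S(\tau)|U(t-\tau)|+C\varrho(\tau)(1+m(t))\qquad(t\ge t_0+\tau).
$$

Fix $\tau$ so small that $C\varrho(\tau)\le\frac12$ and $t_0+\tau$ lies in the interval of existence. Since $S(\tau)$ maps $L^1$ to $L^\infty$, we get $m(t)\le C'+\frac12m(t)$. This proves (b). ∎

### 2.2 The gradient inequality

We use the following theorem of Bierstone and Milman [BM, §6]. It also follows from [RSW] and [K].

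> If $C^M$ is quasianalytic, $j$ is of class $C^M$ near $0\in\mathbb R^n$, and $\nabla j(0)=0$, then $|j(\xi)-j(0)|^{1-\theta}\le C|\nabla j(\xi)|$ near $0$, for some $\theta\in(0,\frac12)$.

Maps of class $C^M$ between Banach spaces are defined by the same local bounds on their Fréchet derivatives. The next lemma is known [Y]; we recall the majorant proof.

**Lemma 4.** *Compositions of $C^M$ maps are $C^M$. A $C^M$ map whose derivative at a point is invertible has a $C^M$ local inverse.*

*Proof.* Log-convexity gives $M_aM_b\le M_{a+b-1}$ for $a,b\ge1$. Hence $M_jM_{k_1}\cdots M_{k_j}\le M_k$ whenever $k_i\ge1$ and $\sum k_i=k$. Put $[T]_k=\sup\|D^kT\|/(k!M_k)$, with the supremum over a small neighborhood. Faà di Bruno's formula gives

$$
[S\circ T]_k\le\sum_{j\ge1}[S]_j\sum_{k_1+\dots+k_j=k}[T]_{k_1}\cdots[T]_{k_j}.
$$

The right side is a Taylor coefficient of a composition of convergent power series, so it grows at most geometrically.

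If $T$ is the smooth local inverse of $S$, solve for the term $j=1$ in Faà di Bruno's formula. By induction, $[T]_k$ is at most the $k$-th coefficient of the solution of $b(t)=Ct+C\sum_{j\ge2}(\rho b(t))^j$, $b(0)=0$, for suitable $C,\rho$. This solution is analytic. ∎

Let $V=H^1(\Omega)\times H^1(\Gamma)$ and $\mathcal Z=V\cap\mathcal X$. Composition with a $C^M$ function is a $C^M$ map on spaces of continuous functions. Hence $E$ is $C^M$ on $\mathcal Z$. We have $DE(U)W=(\mathcal M(U),W)_V$, where

$$
\mathcal M(U)=U+\mathcal T\big(f(u)-u,\ b,\ f_\Gamma(\phi)-\phi-h'(\phi)b\big),\qquad b=K^{-1}(u|_\Gamma-h(\phi)).
$$

Here $\mathcal T(a_1,a_2,a_3)=(v,\psi)$ is the solution of

$$
v-\Delta v=a_1,\qquad\partial_\nu v=a_2,\qquad\psi-\Delta_\Gamma\psi=a_3.
$$

The operator $\mathcal T$ is compact from $L^2$ data to $V$. It is bounded from $L^\infty$ data to $W^{1,p}$ for every $p<\infty$, so it is also compact from continuous data to $\mathcal Z$. Thus $\mathcal M:\mathcal Z\to\mathcal Z$ is $C^M$. Moreover, $D\mathcal M(U)$ extends to a bounded operator on $V$ that depends continuously on $U\in\mathcal Z$.

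**Proposition 5.** *If $U_*$ is a smooth equilibrium, there is $\theta\in(0,\frac12)$ such that*

$$
|E(U)-E(U_*)|^{1-\theta}\le C\|\mathcal M(U)\|_V
$$

*for all $U$ near $U_*$ in $\mathcal Z$.*

*Proof.* The operator $L=D\mathcal M(U_*)$ is self-adjoint on $V$. It is a compact perturbation of the identity on both $V$ and $\mathcal Z$. Its kernel in $V$ is finite-dimensional and consists of smooth functions, by elliptic regularity. Let $\Pi$ be the $V$-orthogonal projection onto this kernel. Then $L+\Pi$ is injective, hence invertible, on both spaces.

By Lemma 4, the map $\mathcal R(U)=\mathcal M(U)+\Pi(U-U_*)$ has a $C^M$ local inverse $\Psi$ in $\mathcal Z$, with $\Psi(0)=U_*$. On a small ball of $\mathcal Z$ about $U_*$, the operator $D\mathcal R$ is close to $L+\Pi$ in $\mathcal L(V)$. On this ball, therefore,

$$
\|U_1-U_2\|_V\le C\|\mathcal R(U_1)-\mathcal R(U_2)\|_V,\qquad
\|\mathcal M(U_1)-\mathcal M(U_2)\|_V\le C\|U_1-U_2\|_V.
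$$

The function $j=E\circ\Psi|_{\ker L}$ is $C^M$. Given $U$ near $U_*$, let $\xi=\Pi(U-U_*)$. The first inequality gives $\|U-\Psi(\xi)\|_V\le C\|\mathcal M(U)\|_V$. By the second, $\|\mathcal M\|_V\le C\|\mathcal M(U)\|_V$ on the segment from $U$ to $\Psi(\xi)$. Hence

$$
|\nabla j(\xi)|\le C\|\mathcal M(U)\|_V,\qquad |E(U)-j(\xi)|\le C\|\mathcal M(U)\|_V^2.
$$

Now apply the finite-dimensional inequality to $j$, and use $j(0)=E(U_*)$ and $2(1-\theta)\ge1$. ∎

*Proof of Theorem 1(a).* By (2.2) and the identity $\frac d{dt}E(U)=-\|\partial_tU\|_H^2$, there are times $t_n\to\infty$ such that $U(t_n)$ converges smoothly to an equilibrium $U_*$. Then $e(t)=E(U(t))-E(U_*)$ decreases to $0$. We may assume $e>0$, since otherwise $U$ is eventually constant.

The equations give $\|\mathcal M(U)\|_V\le\|\partial_tU\|_H$. By (2.2) and interpolation, there is $\delta>0$ such that Proposition 5 applies whenever $t\ge1$ and $\|U(t)-U_*\|_H\le\delta$. At such times

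$$
-\tfrac d{dt}e^\theta\ge c\|\partial_tU\|_H,\qquad e'\le-ce^{2-2\theta}.
$$

Choose $n$ with $\|U(t_n)-U_*\|_H+e(t_n)^\theta/c<\delta$. By the first inequality, $U$ cannot leave the $\delta$-ball after time $t_n$. Integrating both inequalities gives

$$
\|U(t)-U_*\|_H\le Ce(t)^\theta\le Ct^{-\theta/(1-2\theta)}.
$$

Replace $\theta$ by any smaller positive number. Interpolation with (2.2) then gives the estimate for $U-U_*$ in every $C^k$. The estimate for $\partial_tU$ follows from the equations. ∎

## 3. The counterexamples: reduction to three dimensions

From now on $C^M$ is non-quasianalytic, $\Omega$ is the unit ball of $\mathbb R^3$, and $h(s)=s$. We treat three cases together. In each, $g$ is the function to be constructed, and it acts on an *active component* $v$ defined on a set $D$.

| Case | Problem | Nonlinearities | $v$ | $D$ |
|---|---|---|---|---|
| I | (1.1) | $f(s)=-\lambda s+g(s)$, $\ f_\Gamma(s)=\kappa s$ | $u$ | $\overline\Omega$ |
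| II | (1.1) | $f(s)=s$, $\ f_\Gamma(s)=-\lambda s+g(s)$ | $\phi$ | $S^2$ |
| III | scalar Dirichlet or Neumann | $f(s)=-\lambda s+g(s)$ | $u$ | $\overline\Omega$ |

At the end we modify the nonlinearity outside the range of the solution to obtain (LW).

We restrict $H$ and $\mathcal X$ to functions that are even in each coordinate. In Case III they have only a bulk component, and for the Dirichlet problem the elements of $\mathcal X$ vanish on $S^2$. The equation becomes

$$
\dot U+AU+\mathbf g(U)=0,\tag{3.1}
$$

where $\mathbf g(U)$ equals $g(v)$ in the active component and $0$ in the other.

The operator $A$ is self-adjoint in $H$, is bounded below, and has compact resolvent. Since $h(s)=s$, the linear system is cooperative, and the maximum principle gives $\|e^{-tA}\|_{\mathcal L(\mathcal X)}\le e^{\lambda t}$. By elliptic regularity, $e^{-tA}$ maps $H$ boundedly into $\mathcal X$ for $t>0$.

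Let $\mathcal N$ be the three-dimensional space of spherical harmonics of degree four that are even in each coordinate. We give it the $L^2(S^2)$ inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$.

**Lemma 6.** *The constants $\lambda,\kappa>0$ can be chosen so that $\ker A=J\mathcal N$, where $J$ is linear and $\|JY\|_H^2=c_J|Y|^2$ with $c_J>0$. The active component $\hat Y$ of $JY$ is $Y$ in Case II. In Cases I and III it is $\hat Y(r\omega)=R(r)Y(\omega)$, where $R$ is continuous, $R\ge0$ and $\max R=1$.*

*Proof.* Separate variables. Only even degrees $\ell$ occur. Let $j_\ell$ denote the spherical Bessel functions.

*Case I.* Write $\lambda=k^2$. A kernel element of degree $\ell$ has $u=j_\ell(kr)Y(\omega)$. Eliminating $\phi$ gives

$$
\partial_\nu u+b_\ell u=0,\qquad b_\ell=\Big(K+\frac1{\kappa+\ell(\ell+1)}\Big)^{-1}.
$$

Take $k^2$ to be the lowest eigenvalue of this radial Robin problem for $\ell=4$. Its eigenfunction is nonnegative. The lowest eigenvalue increases strictly with $\ell$, so degrees $\ell>4$ do not contribute.

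The boundary condition is equivalent to

$$
\kappa=\kappa_\ell(k):=-\ell(\ell+1)-\frac{kj_\ell'(k)}{j_\ell(k)+Kkj_\ell'(k)}.
$$

The meromorphic functions $\kappa_0,\kappa_2,\kappa_4$ are distinct, because $\kappa_\ell(0)=-\ell(\ell+1)-\ell/(1+K\ell)$. So $\kappa_4$ agrees with $\kappa_0$ or $\kappa_2$ at only countably many points. For all but countably many $\kappa>0$, the degrees $0$ and $2$ therefore do not contribute.

*Case II.* Let $D_\ell>0$ be the Dirichlet-to-Neumann eigenvalue of $1-\Delta$ in degree $\ell$. It increases with $\ell$, by its variational characterization. Degree $\ell$ contributes exactly when $\lambda=\ell(\ell+1)+D_\ell/(1+KD_\ell)$. This expression increases strictly with $\ell$, and we take its value at $\ell=4$.

*Case III.* Again write $\lambda=k^2$. For the Dirichlet problem take the first positive zero $k\approx8.18$ of $j_4$. The positive zeros of $j_0$ are the multiples of $\pi$, and the first two of $j_2$ are approximately $5.76$ and $9.10$. For the Neumann problem take the first positive zero $k\approx5.65$ of $j_4'$. The first two positive zeros are approximately $4.49,\ 7.73$ for $j_0'$ and $3.34,\ 7.29$ for $j_2'$. Degrees $\ell>4$ are excluded as in Case I. ∎

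For $Y\in\mathcal N$ put

$$
p_\pm(Y)=\max_{S^2}(\pm Y),\qquad I(Y)=[-p_-(Y),\,p_+(Y)].
$$

The interval $I(Y)$ contains $0$ and is the range of both $Y$ and $\hat Y$. Let $dm$ be $c_J^{-1}$ times the volume or surface measure on $D$.

The next lemma is the standard Lyapunov–Perron construction of solutions on a center manifold. The point $Y_0\in\mathcal N$ will be fixed in Section 4.

**Lemma 7.** *There are $\varepsilon_0,\delta_0,C_0>0$ with the following property. Let $g$ be smooth and bounded, with $g(0)=0$ and $\|g'\|_\infty<\varepsilon_0$. Then (3.1) has a smooth solution $U_g$ on $\mathbb R$ whose orthogonal projection onto $\ker A$ is $JY_g(t)$, with $Y_g(0)=Y_0$. With $v$ its active component,*

$$
\langle\dot Y_g,Z\rangle=-\int_Dg(v)\hat Z\,dm\qquad(Z\in\mathcal N),\tag{3.2}
$$

$$
\|U_g(t)-JY_g(t)\|_\infty\le C_0\max_{I(Y_g(t))}|g|.\tag{3.3}
$$

*For two such functions $g_1,g_2$,*

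$$
|Y_{g_1}(t)-Y_{g_2}(t)|\le C_0e^{\delta_0|t|}\|g_1-g_2\|_\infty.\tag{3.4}
$$

*If $\int_0^\infty\!\int_D|g(v)|\,dm\,dt<\infty$, then $Y_g(t)$ has a limit $Y_\infty$ as $t\to\infty$, and $g=0$ on $I(Y_\infty)$.*

*Proof.* Let $P,P_+,P_-$ be the spectral projections of $A$ for the zero, positive and negative spectrum. Put $\mathcal G(t)=e^{-tA}P_+$ for $t>0$ and $\mathcal G(t)=-e^{-tA}P_-$ for $t<0$. The projections $P$ and $P_-$ have finite rank and smooth range. The semigroup bounds above therefore give $\|\mathcal G(t)\|\le Ce^{-2\delta_0|t|}$ on both $H$ and $\mathcal X$, for some $\delta_0>0$.

For $\xi\in\ker A$ define

$$
\mathcal F_{\xi,g}(U)(t)=\xi-\int_0^tP\mathbf g(U(s))\,ds-\int_{\mathbb R}\mathcal G(t-s)\mathbf g(U(s))\,ds .
$$

We use the space of continuous $U:\mathbb R\to\mathcal X$ with $\|U\|_*=\sup_te^{-\delta_0|t|}\|U(t)\|_\infty<\infty$. For small $\varepsilon_0$, the map $\mathcal F_{\xi,g}$ has Lipschitz constant at most $\frac12$. Let $U_g$ be its fixed point for $\xi=JY_0$. It solves (3.1) and is smooth by parabolic regularity. Projecting the equation gives (3.2). The bound $\|\mathcal F_{\xi,g_1}(U)-\mathcal F_{\xi,g_2}(U)\|_*\le C\|g_1-g_2\|_\infty$ gives (3.4).

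The translate $U_g(t+\cdot)$ is the fixed point for $\xi=JY_g(t)$. Comparing it with the constant function $\xi$ gives

$$
\|U_g(t+\cdot)-\xi\|_*\le2\|\mathcal F_{\xi,g}(\xi)-\xi\|_*\le C_0\|\mathbf g(\xi)\|_\infty,
$$

which implies (3.3).

Under the last hypothesis, $\dot Y_g$ is integrable by (3.2), so $Y_g$ converges. Also $\mathbf g(U_g)\in L^2(0,\infty;H)\cap L^\infty(\mathbb R;H)$, so its convolution with $\mathcal G$ tends to $0$ in $H$. Thus $v(t)\to\hat Y_\infty$ in $L^2(D)$. The integrability hypothesis then forces $g(\hat Y_\infty)=0$. ∎

## 4. The geometry of a quartic harmonic

For $\omega\in S^2$ write $a=\omega_1^2$ and $b=\omega_2^2$. Define two orthogonal elements of $\mathcal N$:

$$
Y_0=(\omega_1^2-\omega_2^2)(7\omega_3^2-1)=(a-b)(6-7a-7b),
$$

$$
\begin{aligned}
Q_0&=\tfrac98(35\omega_3^4-30\omega_3^2+3)+\tfrac{133}8\operatorname{Re}(\omega_1+i\omega_2)^4\\
&=9-45(a+b)+56(a^2+b^2)-21ab.
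\end{aligned}
$$

Let $V_\pm(Y,\sigma)$ be the area of $\{\omega:\pm Y(\omega)>p_\pm(Y)-\sigma\}$. All gradients below are taken in $\mathcal N$.

**Lemma 8.** *For $Y$ near $Y_0$ and small $\sigma\ge0$, the following hold.*

1. *The functions $p_\pm$ are smooth, and $p_\pm(Y_0)=9/7$. The functions $V_\pm$ are $C^1$ up to $\sigma=0$. Moreover $V_\pm=\sigma\alpha_\pm(Y,\sigma)$, where $\alpha_\pm$ and $\nabla_Y\alpha_\pm$ are continuous and $\alpha_+(Y_0,0)=\alpha_-(Y_0,0)>0$.*
2. *Put $n_\pm=\nabla p_\pm$. At $Y_0$ we have $|n_+|=|n_-|>0$ and $\langle n_+,n_-\rangle=\beta|n_+|^2$, where $\beta=\frac{1051}{1784}\in(\frac12,\frac35)$.*
3. *At $(Y_0,0)$ we have $\langle Q_0,n_\pm\rangle=0$ and $\partial_{Q_0}\log\alpha_\pm=\mp\frac9{16}$.*

*Proof.* The isometry $Y\mapsto-Y(\omega_2,\omega_1,\omega_3)$ of $\mathcal N$ fixes $Y_0$, sends $Q_0$ to $-Q_0$, and exchanges the objects labeled $+$ and $-$. So it suffices to study the maximum.

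(1) We have $|Y_0|\le s|6-7s|\le9/7$, where $s=a+b\in[0,1]$. The maximum $9/7$ is attained exactly when $(a,b)=(3/7,0)$. This gives four points, obtained by sign changes from

$$
\omega^+=(\sqrt{3/7},\,0,\,\sqrt{4/7}).
$$

The minimum is attained at the four images of $\omega^-=(0,\sqrt{3/7},\sqrt{4/7})$.

In the local coordinates $(a,\omega_2)$, the Hessian of $Y_0$ at $\omega^+$ is $\operatorname{diag}(-14,-12)$. Hence every nearby $Y\in\mathcal N$ has exactly four maximum points. They are nondegenerate, are related by sign changes, and have $(a,b)=(a_*(Y),0)$ with $a_*$ smooth. The Morse lemma with parameters gives

$$
V_+(Y,\sigma)=4\int_{z\in\mathbb R^2,\ |z|^2<\sigma}\mathcal J(Y,z)\,dz
$$

with $\mathcal J$ smooth and positive. Therefore

$$
\alpha_+=4\int_{|z|<1}\mathcal J(Y,\sqrt\sigma z)\,dz,\qquad
\partial_\sigma V_+=2\int_0^{2\pi}\mathcal J(Y,\sqrt\sigma e^{i\varphi})\,d\varphi .
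$$

These formulas prove (1).

(2) At $Y_0$ we have $\langle n_\pm,Z\rangle=\pm Z(\omega^\pm)$. By the addition theorem, the reproducing kernel of $\mathcal N$ is the average of $\frac9{4\pi}P_4(\varsigma\omega\cdot\omega')$ over the eight sign changes $\varsigma$. Here $P_4(t)=(35t^4-30t^2+3)/8$. Hence

$$
|n_\pm|^2=\frac9{4\pi}\cdot\frac{1+P_4(1/7)}2=\frac9{4\pi}\cdot\frac{1784}{2744},\qquad
\langle n_+,n_-\rangle=-\frac9{4\pi}P_4(4/7)=\frac9{4\pi}\cdot\frac{1051}{2744}.
$$

(3) First, $Q_0(\omega^+)=9-\frac{135}7+\frac{72}7=0$.

At a maximum point the area element is $da\,d\omega_2/(2\sqrt{a_*(1-a_*)})$. The Hessian there is $\operatorname{diag}(\partial_a^2Y,\,2\partial_bY)$, with $Y$ regarded as a polynomial in $(a,b)$. Thus

$$
\alpha_+(Y,0)=\text{const}\cdot\big[a_*(1-a_*)\,\partial_a^2Y\,\partial_bY\big]^{-1/2},
$$

with the derivatives evaluated at $(a_*,0)$. For $Y=Y_0+tQ_0$ we have $a_*=(6-45t)/(14-112t)$. Up to $O(t^2)$,

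$$
a_*=\tfrac37(1+\tfrac t2),\quad 1-a_*=\tfrac47(1-\tfrac{3t}8),\quad
\partial_a^2Y=-14(1-8t),\quad\partial_bY=-6(1+9t).
$$

So $\partial_{Q_0}\log\alpha_+=-\frac12\big(\frac12-\frac38-8+9\big)=-\frac9{16}$. ∎

Put $\vartheta(Y)=\langle Y,Q_0\rangle$. By Lemma 8, $(p_+,p_-,\vartheta)$ is a coordinate system near $Y_0$. Within this chart let

$$
\mathcal O=\{|p_\pm-\tfrac97|<r,\ |\vartheta|<4r\},
$$

with $r>0$ so small that the closed box lies in the chart. Decompose

$$
Q_0=Q(Y)+c_+(Y)n_+(Y)+c_-(Y)n_-(Y),\qquad Q(Y)\perp n_\pm(Y).
$$

Define

$$
k_\pm(Y,\sigma)=c_0^{-1}\big(\partial_\sigma V_\pm\,n_\pm+\nabla_YV_\pm\big),\qquad c_0=\alpha_+(Y_0,0)\,|n_+(Y_0)|^2 .
$$

Then $\langle k_\pm,Q\rangle=c_0^{-1}\sigma\,\partial_Q\alpha_\pm$. By Lemma 8 we can fix $r$ and $\sigma_0\in(0,\frac12)$ so small that, on $\overline{\mathcal O}\times[0,\sigma_0]$, we have $p_\pm>1$ and

$$
|\langle k_\pm,n_\pm\rangle-1|\le10^{-3},\qquad|\langle k_\pm,n_\mp\rangle-\beta|\le10^{-3},\tag{4.1}
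$$

$$
c\sigma\le\mp\langle k_\pm,Q\rangle\le C\sigma,\qquad |k_\pm|\le C,\tag{4.2}
$$

with $c>0$.

## 5. One passage of the reduced flow

Take a nonzero compactly supported function in $C^M$. Square it, integrate it, translate, and normalize. This gives a nondecreasing function $\chi$ such that

$$
\chi=0\text{ on }(-\infty,0],\qquad\chi>0\text{ on }(0,\infty),\qquad\chi=1\text{ near }+\infty,
$$

and

$$
\|\chi^{(k)}\|_\infty\le C\rho^kk!\,M_k\quad\text{for all }k.\tag{5.1}
$$

Let $\mathcal W$ be the linear span of the functions $t\mapsto\chi(t-s)$ and $t\mapsto-\chi(-t-s)$ with $s\ge\frac12$.

We say that $g$ **confines** $Y\in\mathcal N$ if $g=0$ on $I(Y)$ and $tg(t)\ge0$ on some neighborhood of $I(Y)$.

For $\gamma\in\mathcal W$ define a globally Lipschitz vector field $X_\gamma$ on $\mathcal N$ by

$$
\langle X_\gamma(Y),Z\rangle=\int_D\gamma(\hat Y)\hat Z\,dm=\int_{S^2}\tilde\gamma(Y)Z .
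$$

Here $\tilde\gamma=\gamma/c_J$ in Case II, and $\tilde\gamma(t)=c_J^{-1}\int_0^1\gamma(R(s)t)R(s)s^2\,ds$ in the other cases.

**Proposition 9.** *Let $Y_a\in\mathcal O$ and $\eta>0$. Suppose that $\vartheta(Y_a)$ and $\vartheta_*$ are distinct points of $(-2r,2r)$. There is $\gamma\in\mathcal W$ such that the solution of*

$$
\bar Y'=-X_\gamma(\bar Y),\qquad\bar Y(0)=Y_a,
$$

*stays in $\mathcal O$, converges to some $Y_b\in\mathcal O$, and has the following properties.*

1. *For some $c_1>0$ and all $\tau\ge0$, $\ p_\pm(\bar Y(\tau))\le p_\pm(Y_a)-c_1\min(\tau,1)$.*
2. *$|\vartheta(Y_b)-\vartheta_*|<\eta$.*
3. *$\gamma$ confines $Y_b$.*

*Proof.* Assume $\vartheta_*>\vartheta(Y_a)$. The other case follows by exchanging $+$ and $-$ and reversing the sign of $Q_0$, which preserves (4.1) and (4.2). Put

$$
x=p_+(Y_a)-p_+(Y),\qquad y=p_-(Y_a)-p_-(Y),\qquad z=y-\beta x .
$$

In this proof, constants $C$ are independent of the depths $d_j$ and the parameter $\mu$ chosen below.

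**Step 1: walls.** A *wall of type $\pm$ and depth $d\in(0,\sigma_0]$* is a positive multiple $w$ of the function

$$
t\mapsto\pm\chi\big(\pm t-p_\pm(Y_a)+d\big).
$$

Consider type $+$, and put $q(s)=c_0\tilde w(p_+(Y_a)-s)$. Then $q(s)>0$ for $s<d$ and $q(s)=0$ for $s\ge d$. In Cases I and III this uses $R\ge0$ and $\max R=1$.

The field $X_w$ is the gradient of $Y\mapsto\int_{S^2}\int_0^{Y(\omega)}\tilde w(t)\,dt\,d\omega$. By Fubini's theorem this function equals $c_0^{-1}\int_x^\infty q(s)V_+(Y,s-x)\,ds$. Since $V_+(Y,0)=0$ and $\nabla x=-n_+$, differentiation gives

$$
X_w(Y)=\int_x^\infty q(s)\,k_+(Y,s-x)\,ds\qquad(Y\in\overline{\mathcal O},\ x\ge0).\tag{5.2}
$$

Only $s<d$ contributes to the integral. Normalize $w$ so that its *mass*

$$
m(x)=\int_x^\infty q(s)\,ds
$$

satisfies $m(0)=1$. The mass is continuous and nonincreasing. It is positive for $x<d$ and zero for $x\ge d$. For a wall of type $-$, the same statements hold with $y,k_-$ in place of $x,k_+$.

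**Step 2: the choice of $\gamma$.** We use normalized walls $w_1,\dots,w_5$ of types $+,-,-,+,+$, with depths $d_j$ and masses $m_j$. Choose the depths successively so that

$$
d_{j+1}\le d_j/40,\qquad m_j\ge0.99\ \text{ on }[0,20d_{j+1}]\qquad(1\le j\le4).
$$

We take $d_1$ small in terms of $\eta$, $r$, $\vartheta_*-\vartheta(Y_a)$ and the distance from $Y_a$ to $\partial\mathcal O$. Step 4 imposes one further smallness condition on $d_2$, depending on $d_1$. For $\mu\in[0,2]$ put

$$
\gamma_\mu=w_1-\tfrac14w_2+\tfrac12w_3-\mu w_4+2w_5 .
$$

The wall $w_1$ drives the motion in $\vartheta$. The walls $w_2,w_3,w_5$ keep the orbit in a thin tube. The wall $w_4$ is an adjustable barrier that controls when the orbit leaves the tube.

The absolute values of the coefficients sum to less than $6$. By (4.1) and (5.2), the flow of $-X_{\gamma_\mu}$ satisfies, in $\overline{\mathcal O}\cap\{x,y\ge0\}$,

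$$
x'=\Phi_++\beta\Phi_-+e_1,\qquad y'=\beta\Phi_++\Phi_-+e_2,\qquad z'=(1-\beta^2)\Phi_-+e_3 .
$$

Here $|e_1|,|e_2|\le0.01$, $|e_3|\le0.02$, and

$$
\Phi_+=m_1(x)-\mu m_4(x)+2m_5(x),\qquad
\Phi_-=\tfrac12m_3(y)-\tfrac14m_2(y)\in[-\tfrac14,\tfrac12].
$$

Also $|X_{\gamma_\mu}|\le C$ there. Since $\frac12<\beta<\frac35$,

$$
\Phi_+\ge0.99\quad\Longrightarrow\quad x'\ge\tfrac12\ \text{ and }\ y'\ge\tfrac15.\tag{5.3}
$$

**Step 3: the tube.** Let

$$
\mathcal B=\{Y\in\mathcal O:\ 0\le x\le d_4,\ 0\le z\le d_3\}.
$$

In $\mathcal B$ we have $0\le y\le2d_3$. On its four side faces the flow behaves as follows.

- On $z=0$ we have $y\le d_4$. So $\Phi_-\ge0.245$ and $z'>0$.
- On $z=d_3$ we have $d_3\le y\le2d_3$. So $\Phi_-\le-0.245$ and $z'<0$.
- On $x=0$ we have $\Phi_+=3-\mu\ge1$. So $x'>0$.
- On $x=d_4$ we have $\Phi_+=m_1(d_4)\ge0.99$. So $x'>0$.

Among these faces, the orbit of $Y_a$ can therefore leave only through $x=d_4$, and it does so transversally.

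**Step 4: drift along the tube.** Put $\Theta=\vartheta+c_+x+c_-y$. In $\mathcal B$,

$$
|\Theta-\vartheta|\le Cd_3,\qquad \nabla\Theta=Q+x\nabla c_++y\nabla c_-=Q+O(d_3).
$$

Since $x\le d_1/4$ in $\mathcal B$, (4.2) and (5.2) give

$$
-\langle X_{w_1},Q\rangle\ge\tfrac c4\,d_1m_1(d_1/2)=:2c_2>0,\qquad
|\langle X_{w_j},Q\rangle|\le Cd_2\quad(j\ge2).
$$

The number $c_2$ does not depend on $d_2,\dots,d_5$. Taking $d_2$ small enough, we obtain $\Theta'\ge c_2$ in $\mathcal B$ for all $\mu\in[0,2]$.

**Step 5: choosing the exit point.** Let $T(\mu)$ be the first time at which the orbit of $Y_a$ reaches $x=d_4$ or $\Theta=3r$. Before this time we have $\vartheta(Y_a)\le\Theta\le3r$ and $0\le x,y\le2d_3$, so the orbit cannot reach $\partial\mathcal O$. By Steps 3 and 4, $T(\mu)$ is finite and the orbit stays in $\mathcal B$ until then.

Both exits are transversal. Hence $T(\mu)$ and the exit value $\Theta_{\rm ex}(\mu)$ of $\Theta$ depend continuously on $\mu$.

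If $\mu=0$, then (5.3) applies throughout $\mathcal B$. So $T(0)\le2d_4$ and $\Theta_{\rm ex}(0)\le\vartheta(Y_a)+Cd_4<\vartheta_*$.

If $\mu=2$, then $\Phi_+\le-0.98$ on $x=d_5$, so $x'<0$ there. The orbit cannot reach $x=d_4$ within $\mathcal B$, and $\Theta_{\rm ex}(2)=3r>\vartheta_*$.

Choose $\mu$ with $\Theta_{\rm ex}(\mu)=\vartheta_*$ and put $\gamma=\gamma_\mu$. Since $\vartheta_*<3r$, this orbit exits through $x=d_4$.

**Step 6: coming to rest.** After the exit, as long as $x\le20d_2$, we have $\Phi_+=m_1(x)\in[0.99,1]$. Thus $\frac12\le x'\le2$ and $y'\ge\frac15$. When $x$ reaches $20d_2$, we therefore have $y\ge(20d_2-d_4)/10>d_2$.

From then on only $w_1$ acts, and

$$
x'\ge\tfrac12m_1(x),\qquad y'\ge0,\qquad|\bar Y'|\le Cm_1(x).
$$

So $x$ increases to $d_1$.

In both phases $|\bar Y'|\le Cx'$. The orbit after the exit thus has length at most $Cd_1$. For small $d_1$ it stays in $\mathcal O$ and converges to a point $Y_b\in\mathcal O$ satisfying (2).

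At $Y_b$ we have $x=d_1$ and $y>d_2$. Hence $w_2,\dots,w_5$ vanish near $I(Y_b)$, while $w_1$ vanishes on $I(Y_b)$ and satisfies $tw_1(t)\ge0$. This proves (3).

Finally, $x'(0)>0$, and $y\ge\beta x>0$ on $(0,T(\mu)]$. Both $x$ and $y$ are nondecreasing afterwards. This proves (1). ∎

## 6. Joining the passages in the parabolic equation

Call $g\in\mathcal W$ **admissible with limit $Y_a$** if

- $\|g'\|_\infty<\varepsilon_0$;
- $Y_g(t)\in\mathcal O$ for all $t\ge0$, and $Y_g(t)\to Y_a\in\mathcal O$;
- $g$ confines $Y_a$.

We now add a small multiple of the function $\gamma$ from Proposition 9 to such a $g$. The old nonlinearity is much larger than the new one, so it cannot be treated as an error term. We control it by its sign.

**Lemma 10.** *Suppose that $\psi\in\mathcal W$ confines $Y_*$, and that $v\in C(D)$ takes values in a set where $t\psi(t)\ge0$. Let $Y,Z\in\mathcal N$ and $\delta>0$ satisfy*

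$$
\|v-\hat Y\|_\infty\le\delta,\qquad p_\pm(Z)\le p_\pm(Y_*)-2\delta .
$$

*Then*

$$
\int_D\psi(v)(\hat Y-\hat Z)\,dm\ge\delta\int_D|\psi(v)|\,dm .
$$

*Proof.* Where $\psi(v)>0$ we have $v>p_+(Y_*)$, and hence $\hat Y\ge p_+(Y_*)-\delta\ge\hat Z+\delta$. Where $\psi(v)<0$ we similarly have $\hat Y\le\hat Z-\delta$. ∎

**Proposition 11.** *Let $g$ be admissible with limit $Y_a$, and let $\gamma,\bar Y,Y_b$ be as in Proposition 9. Then $g_\epsilon=g+\epsilon\gamma$ is admissible for all small $\epsilon>0$, and its limit tends to $Y_b$ as $\epsilon\to0$.*

*Proof.* Write $Y=Y_{g_\epsilon}$, and let $v$ be the active component of $U_{g_\epsilon}$. Fix a small $\rho>0$, and choose $T>1$ with $|\bar Y(T)-Y_b|<\rho$. We then choose $\delta$ small, and finally $\epsilon$ small. Constants $C$ may depend on $g$ and $\gamma$, but not on $\rho,T,\delta,\epsilon$.

**Step 1: following $\bar Y$.** Choose $t_0\ge0$ with $|Y_g(t_0)-Y_a|<\delta$. By (3.4), for small $\epsilon$ we have $|Y-Y_g|<\delta$ on $[0,t_0]$. Put

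$$
Z(t)=\bar Y\big(2\delta/c_1+\epsilon(t-t_0)\big)\qquad(t_0\le t\le t_1),
$$

where $t_1$ is the time at which the argument equals $T$. By Proposition 9(1),

$$
p_\pm(Z(t))\le p_\pm(Y_a)-2\delta .
$$

The distance $e(t)=|Y(t)-Z(t)|$ satisfies $e(t_0)\le C\delta$.

Consider the maximal interval in $[t_0,t_1]$, starting at $t_0$, on which $e\le\delta^{2/3}$. There $I(Y)$ lies within distance $Ce$ of $I(Y_a)$. Since $g$ and $g'$ vanish on $I(Y_a)$, (3.3) gives

$$
\|v-\hat Y\|_\infty\le C(e^2+\epsilon)\le C(\delta^{4/3}+\epsilon)\le\delta .
$$

In particular, the values of $v$ lie within $C\delta^{2/3}$ of $I(Y_a)$. So Lemma 10 applies with $\psi=g$ and $Y_*=Y_a$. By (3.2),

$$
\begin{aligned}
\frac12\frac d{dt}e^2&=-\int_Dg(v)(\hat Y-\hat Z)\,dm-\epsilon\int_D\big(\gamma(v)-\gamma(\hat Z)\big)(\hat Y-\hat Z)\,dm\\
&\le C\epsilon\,(e+\delta)\,e .
\end{aligned}
$$

Since $t_1-t_0\le T/\epsilon$, Gronwall's inequality gives $e\le C\exp(CT)\,\delta$. For small $\delta$ this is less than $\min(\delta^{2/3},\rho)$. The estimate therefore holds up to $t_1$, and

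$$
|Y(t_1)-Y_b|<2\rho .
$$

**Step 2: stopping near $Y_b$.** By Proposition 9(1), $I(Y_b)$ lies in the interior of $I(Y_a)$. Fix an open interval $\mathcal I$, independent of $\rho$, such that

$$
I(Y_b)\subset\mathcal I\subset I(Y_a),\qquad t\gamma(t)\ge0\ \text{ on }\mathcal I .
$$

On $\mathcal I$ we have $g_\epsilon=\epsilon\gamma$, so $g_\epsilon$ confines $Y_b$.

Put $Z_b=(1-2\rho)Y_b$. Since $p_\pm(Y_b)>1$, we have $p_\pm(Z_b)\le p_\pm(Y_b)-2\rho$. Also $|Y(t_1)-Z_b|<C_1\rho$, where $C_1=2+2|Y_b|$.

As long as $|Y-Z_b|\le C_1\rho$, the closed $\rho$-neighborhood of $I(Y)$ lies in $\mathcal I$, provided $\rho$ was chosen small. Then (3.3) gives $\|v-\hat Y\|_\infty\le C\epsilon\le\rho$. Lemma 10, with $\psi=g_\epsilon$ and $Y_*=Y_b$, yields

$$
\frac12\frac d{dt}|Y-Z_b|^2\le-\rho\int_D|g_\epsilon(v)|\,dm .
$$

Thus $|Y-Z_b|<C_1\rho$ for all $t\ge t_1$, and $\int_{t_1}^\infty\!\int_D|g_\epsilon(v)|\,dm\,dt<\infty$.

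By Lemma 7, $Y$ converges to a point $Y_c$, and $g_\epsilon=0$ on $I(Y_c)$. Since $I(Y_c)\subset\mathcal I$, the function $g_\epsilon$ confines $Y_c$. Moreover $|Y_c-Y_b|\le C\rho$.

The whole forward orbit of $Y$ lies within $C\rho$ of the closure of $Y_g([0,\infty))\cup\bar Y([0,\infty))$. This closure is a compact subset of $\mathcal O$. Since $\rho$ can be taken arbitrarily small, the proposition follows. ∎

### Proof of Theorems 2 and 3

Fix $\varepsilon_1>0$ with $\varepsilon_1\|\chi'\|_\infty<\varepsilon_0$. The function $g_0=0$ is admissible with limit $Y^0=Y_0$, and $\vartheta(Y^0)=0$. Put $T_0=0$.

Suppose that $g_{n-1}$, its limit $Y^{n-1}$, and $T_{n-1}$ have been chosen. Apply Proposition 9 with

$$
Y_a=Y^{n-1},\qquad\vartheta_*=(-1)^nr,\qquad\eta=2^{-n}r
$$

to obtain $\gamma_n$. By Proposition 11 and (3.4), we can choose $\epsilon_n>0$ so small that $g_n=g_{n-1}+\epsilon_n\gamma_n$ has the following properties.

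1. It is admissible, and its limit $Y^n$ satisfies $p_\pm(Y^n)<p_\pm(Y^{n-1})$ and $|\vartheta(Y^n)-(-1)^nr|<2^{-n}r$.
2. The absolute values of the coefficients of $\epsilon_n\gamma_n$, as a combination of the generators of $\mathcal W$, sum to at most $2^{-n}\varepsilon_1$.
3. $|Y_{g_n}-Y_{g_{n-1}}|\le2^{-n}$ on $[0,T_{n-1}]$.

Then choose $T_n>T_{n-1}+1$ with $|Y_{g_n}(T_n)-Y^n|\le2^{-n}$. By (1), the hypotheses of Proposition 9 hold at the next step.

**The limit nonlinearity.** By (2) and (5.1), the functions $g_n$ converge uniformly with all derivatives to a function $g$ satisfying

$$
\|g^{(k)}\|_\infty\le\varepsilon_1\|\chi^{(k)}\|_\infty\quad\text{for all }k.
$$

So $g\in C^M(\mathbb R)$, and Lemma 7 applies to $g$. By (3.4), $Y_g(t)\in\overline{\mathcal O}$ for $t\ge0$. By (3.3), $U_g$ is bounded for $t\ge0$. Property (3) gives

$$
|Y_g(T_n)-Y^n|\le2^{1-n}.
$$

**Nonconvergence.** The sequences $p_\pm(Y^n)$ decrease to limits $p_\pm^\infty$. Hence $Y^{2n}\to Y^{\rm ev}$ and $Y^{2n+1}\to Y^{\rm od}$, where these points of $\overline{\mathcal O}$ have coordinates

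$$
(p_+^\infty,p_-^\infty,r)\quad\text{and}\quad(p_+^\infty,p_-^\infty,-r).
$$

Each $g_n$ vanishes on $I(Y^n)\supset[-p_-^\infty,p_+^\infty]$, so $g$ vanishes on the latter interval. Therefore $JY^{\rm ev}$ and $JY^{\rm od}$ are distinct equilibria. By (3.3),

$$
U_g(T_{2n})\to JY^{\rm ev},\qquad U_g(T_{2n+1})\to JY^{\rm od}\qquad\text{in }\mathcal X .
$$

The points $Y^{\rm ev}$ and $Y^{\rm od}$ lie on a coordinate curve along which $p_+$ and $p_-$ are constant. This curve is tangent to $Q$. By (4.2), $\alpha_+(\cdot,0)$ is strictly monotone along it. The quantity $\alpha_+(Y,0)=\lim_{\sigma\downarrow0}V_+(Y,\sigma)/\sigma$ is invariant under orthogonal transformations of the sphere. So the two equilibria are not related by such a transformation.

**The structural conditions.** Choose $L$ larger than $\sup_{t\ge0}\|U_g(t)\|_\infty$. Replace the nonlinearity $-\lambda s+g(s)$ by

$$
-\lambda s+g(s)+(\lambda+1)\,s\,\big[\chi(s-L)+\chi(-s-L)\big].
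$$

This changes neither the solution for $t\ge0$ nor the two equilibria. The new function is in $C^M$, has bounded first and second derivatives, and equals $s+O(1)$ at infinity. In Cases I and II the other nonlinearity is $\kappa s$ or $s$, so (LW) holds. The initial value $U_g(0)$ is smooth and satisfies the boundary condition, because $U_g$ is a smooth solution of (3.1) on all of $\mathbb R$.

Cases I and II prove Theorem 2, and Case III proves Theorem 3. The Corollary follows from Theorems 1 and 2. ∎
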